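\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Exm}[Theo]{Example}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\def\mn{\medskip\noindent}

\begin{document}
\title{A coalescent model for the effect of\\ overlapping selective sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durrett and Schweinsberg proved that if beneficial mutations arise at a rate of order $1/N$ in a population of $2N$ chromosomes, and are forbidden to overlap, then the genealogy at a linked neutral site converges to a coalescent with multiple collisions. We allow the mutations to overlap, with additive effects on fitness, and find the limiting genealogy for mutation rates up to order $1/\log N$. Coalescents with multiple collisions arise as long as the rate is $o(1/\log N)$. When the rate is of order $1/\log N$, any number of sweeps can be in progress at once, and there is a new limit, governed by a triangular system of differential equations. This limit is not a Markov process, so the threshold $1/\log N$ is sharp. We also obtain an explicit sampling formula for two overlapping sweeps.
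\end{abstract}

\section{Introduction}

The aim of this paper is to find the genealogy of a population in which beneficial mutations are so frequent that several may be spreading at the same time. We work with the model of Moran (1958), in which each of $2N$ chromosomes is replaced at rate one by a copy of a randomly chosen chromosome. For a sample of $n$ chromosomes, the ancestral process records, for each time in the past, the partition of $\{1,\dots,n\}$ according to ancestors at that time. Without selection, and with time measured in units of $N$, this process is the coalescent of Kingman (1982).

A beneficial mutation that sweeps through the population carries along the neutral alleles near it. This hitchhiking effect was analyzed by Maynard Smith and Haigh (1974), Kaplan, Hudson, and Langley (1989), and Barton (1998). Suppose the mutation has advantage $s$ and recombines with the neutral site with probability $|x|/\log(2N)$. Schweinsberg and Durrett (2005) proved that, in the limit, each sampled lineage is traced back to the original mutant independently with probability $e^{-|x|/s}$. They also gave a finer approximation, as did Etheridge, Pfaffelhuber, and Wakolbinger (2006). Brink-Spalink and Smadi (2017) treated two neutral sites and a varying population size.

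Following a proposal of Gillespie (2000), Durrett and Schweinsberg (2005) let such mutations recur at a rate of order $1/N$. Their Theorem 2.2 says that the ancestral process converges to a coalescent with multiple collisions, in the sense of Pitman (1999) and Sagitov (1999). A mutation is discarded in their model if it arises while another one is segregating. The extension to partial sweeps by Coop and Ralph (2012) also assumes that sweeps do not interfere.

A sweep lasts for a time of order $\log N$, so interference becomes unavoidable when the mutation rate reaches order $1/\log N$. In the biology literature, interference has been studied by Hill and Robertson (1966), Barton (1995), Gerrish and Lenski (1998), and Kim and Stephan (2003). Chevin, Billiard, and Hospital (2008) found that two interfering sweeps can remove less neutral variation than one. For two competing mutations with recombination, Cuthbertson, Etheridge, and Yu (2012) and Bossert and Pfaffelhuber (2018) proved theorems on fixation. More is known without recombination. Udomchatpitak and Schweinsberg (2025) obtained a Poisson process of sweeps at rates $o(1/\log N)$, for moderate selection. At rates of order $1/\log N$, Hermann et al.\ (2024) found the limit of the logarithmic sizes of the competing clones and of the tree of mutations. Boenkost et al.\ (2026) prepare an extension of this to moderate selection. At much higher mutation rates, Schweinsberg (2017) obtained the Bolthausen--Sznitman coalescent. We know of no earlier limit theorem for the genealogy at a neutral site that recombines with overlapping sweeps.

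We prove such a theorem here. It contains the theorem of Durrett and Schweinsberg, and it shows that coalescents with multiple collisions persist for rates $o(1/\log N)$. Its main content is the limit at rates of order $1/\log N$. In that regime, recombination is frequent enough that each mutation succeeds or fails as it would alone. However, a chromosome carrying several rare beneficial alleles cannot be assembled until the product of their frequencies is about $1/N$. The resulting shortage of such chromosomes lasts for a time of order $\log N$, and it changes the motion of ancestral lines at leading order.

Several of our tools are classical. Conditioning on the selected types and then following lineages between them, and approximating a new mutant family by a branching process, are both used by Kaplan, Hudson, and Langley (1989). Piecewise linear exponents for the sizes of subpopulations appear in Durrett and Mayberry (2011) and Hermann et al.\ (2024). Exponents alone do not determine our genealogy, so we need the number of chromosomes of each relevant genotype up to a factor $1+o(1)$. We get this by dividing out the effect of selection, as Thompson and McBride (1974) did for deterministic equations, and showing that what remains varies slowly even when the dominant genotype changes.

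Section 2 describes the model and the limit, states the main theorem, and gives examples. Section 3 establishes two properties of the new limit. The convergence results are proved in section 4.

\section{Convergence of the ancestral process}

We define the population model in subsection 2.1. Subsection 2.2 treats a fixed collection of mutations, and subsection 2.3 treats recurrent mutations. Throughout, the sample size $n$ is fixed, and
$$M=2N,\qquad \ell=\log M.$$

\subsection{A model with overlapping beneficial mutations}

There are $M$ chromosomes, each represented by $[-L,L]$, and the neutral site is $0$. We assume $\ell\ge 2L$. Mutation $k$ has a location $x_k\in[-L,L]$ and an advantage $s_k\in[0,1]$, and it first appears on one uniformly chosen chromosome. The genotype of a chromosome is the set $g$ of mutations that it carries, and its fitness is $W_g=\sum_{k\in g}s_k$.

To form an offspring, choose two parents independently and uniformly from the population. With probability $1-2L/\ell$, the offspring is a copy of the first parent. Otherwise there is a crossover at a uniform point $y\in[-L,L]$, and the offspring copies the first parent to the left of $y$ and the second parent to the right. A chromosome of genotype $h$ is replaced, using a given choice of parents and crossover, at a rate equal to the probability of that choice times $a(W_g-W_h)$. Here $g$ is the genotype of the offspring, and
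\begin{equation}
a(z)=z^++(1-|z|)^+ .
\label{adef}
\end{equation}
For $0\le s\le1$ we have $a(s)=1$ and $a(-s)=1-s$. So while only one mutation, at location $x$, is segregating, this is exactly the model of Durrett and Schweinsberg (2005) with recombination probability $|x|/\ell$. The identity $a(z)-a(-z)=z$ means that the effects of different mutations on growth rates add. No mutation is ever discarded.

\subsection{The effect of finitely many beneficial mutations}

In this subsection time is measured in units of $\ell$, and the sample is taken at time $0$. We first construct the limit. Let $\cS$ be a finite set of \emph{sweeps}, where sweep $k$ has an origin $T_k<0$, a location $x_k$, and an advantage $s_k>0$. Its \emph{takeover time} is $t_k=T_k+1/s_k$, and the set of sweeps \emph{active} at time $u$ is
$$\cA(u)=\{k\in\cS: T_k\le u<t_k\}.$$
One should think of an active allele as having frequency about $M^{-s_k(t_k-u)}$. For nonempty $S\subset\cS$, the product of these numbers over $S$ equals $1/M$ at the time $\sigma_S$ defined by
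\begin{equation}
\sum_{k\in S}s_k(t_k-\sigma_S)=1 .
\label{sigma}
\end{equation}
Thus $\sigma_{\{k\}}=T_k$. Put $\sigma_\emptyset=-\infty$. We assume that the locations are distinct, and that the times $t_k$ and $\sigma_S$ are distinct and nonzero. Write $S_y^-=\{k\in S:x_k<y\}$ and $S_y^+=S\setminus S_y^-$.

For $S\subset\cA(u)$, define $f_S(u)$ by the following rules, which run forwards in time.
\begin{enumerate}
\item[(F1)] We have $f_\emptyset=1$ and $f_{\{k\}}(T_k)=1$. If $|S|\ge2$, then $f_S(u)=0$ for $u\le\sigma_S$.
\item[(F2)] From time $\sigma_S$ on, and between takeover times,
\begin{equation}
f_S'=a(W_S)\int_{-L}^L\big(f_{S_y^-}f_{S_y^+}-f_S\big)\,dy .
\label{fode}
\end{equation}
\item[(F3)] At a takeover time, $f_S(t_k)=f_{S\cup\{k\}}(t_k-)/f_{\{k\}}(t_k-)$.
\end{enumerate}
Equation (\ref{fode}) has the form of the deterministic single-crossover equation (see Baake and Baake (2003)). The finiteness of the population enters through (F1). The integrand vanishes unless $y$ splits $S$ into two nonempty parts, so the equations can be solved by successive integration in order of increasing $|S|$. Since the locations are distinct, induction shows that $f_S(u)>0$ whenever $S\subset\cA(u)$ and $u>\sigma_S$.

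Now follow $n$ lineages backwards from time $0$. At time $u$, each lineage has a label $S\subset\cA(u)$, which represents the rare beneficial alleles on its chromosome.
\begin{enumerate}
\item[(L1)] At time $0$ every label is $\emptyset$.
\item[(L2)] Independently of the others, a lineage with label $S$ has crossovers in $dy$ at rate
\begin{equation}
a(W_S)\,\frac{f_{S_y^-}(u)f_{S_y^+}(u)}{f_S(u)}\,dy .
\label{rate}
\end{equation}
Its label then becomes $S_y^-$ if $y>0$, and $S_y^+$ if $y<0$.
\item[(L3)] When time $t_k$ is passed, $k$ is added to every label.
\item[(L4)] At time $T_k$, all lineages with label $\{k\}$ merge into one lineage with label $\emptyset$.
\end{enumerate}
Rules (L2) and (L3) preserve the inequality $u>\sigma_S$. If $|S|\ge2$, then by (\ref{fode}) the rate of leaving $S$ is at least $f_S'/f_S$, whose integral diverges as $u\downarrow\sigma_S$. So a lineage almost surely leaves $S$ before reaching time $\sigma_S$. In particular, the only label containing $k$ that can occur at time $T_k$ is $\{k\}$, and the process is well defined. Let $\Pi^{\cS}(v)$ be the partition of $\{1,\dots,n\}$ that records which lineages have merged by time $-v$.

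Return to the finite population. Suppose that no beneficial allele is segregating at time $-A$, and that afterwards there are $K$ mutations, whose times, locations, and advantages are deterministic and satisfy
$$(T_k^N,x_k^N,s_k^N)\to(T_k,x_k,s_k)\in(-A,0)\times[-L,L]\times[0,1].$$
The \emph{critical times} are all of the $T_k$, the $t_k$ with $s_k>0$, and the $\sigma_S$ with $S\subset\{k:s_k>0\}$ and $|S|\ge2$. Let $\Theta_N(v)$ be the partition of the sample according to its ancestors at site $0$ at time $-v$.

\begin{Prop}
Assume that the $x_k$ are distinct, and that the critical times are distinct and nonzero. Let $\cS$ contain each $k$ independently with probability $s_k$.
\begin{enumerate}
\item If $v_1,\dots,v_j\in(0,A]$ and no $-v_i$ is critical, then $(\Theta_N(v_i))_{i\le j}$ converges in distribution to $(\Pi^{\cS}(v_i))_{i\le j}$.
\item Suppose $K=1$, and either $s_1=0$ or $T_1<-2/s_1$. Then the probability that the mutation is lost or fixed by time $0$ tends to one.
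\end{enumerate}
\label{finite}
\end{Prop}

When $K=1$ and $t_1<0$, a lineage loses the label $\{1\}$ at rate $|x_1|$ over an interval of length $1/s_1$. This recovers the probability $e^{-|x_1|/s_1}$ of Schweinsberg and Durrett (2005).

\subsection{The main convergence theorem and examples}

We now use the original time units. Fix $A\in(0,\infty)$ and a time scale $\theta_N$. Suppose that no beneficial allele is segregating at time $-A\theta_N$. Afterwards, the times, locations, and advantages of the mutations form a Poisson process with intensity $dt\,\mu_N(dx\times ds)$, where $\mu_N$ is a finite measure on $[-L,L]\times[0,1]$. Sample $n$ chromosomes at time $0$. For $0\le v\le A$, let $\Psi_N(v)$ be the partition of the sample according to its ancestors at site $0$ at time $-v\theta_N$.

Recall that when the $\Lambda$-coalescent has $b$ blocks, any given $j\ge2$ of them merge at rate $\int_0^1p^{j-2}(1-p)^{b-j}\Lambda(dp)$.

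\begin{Theo}
Suppose that $\theta_N\mu_N$ converges weakly to a finite measure $\mu$.
\begin{enumerate}
\item Assume that $\theta_N/\log N\to\infty$ and $\theta_N/N\to c\in[0,\infty)$. Let $\eta$ be the image of $s\,\mu(dx\times ds)$ under $(x,s)\mapsto e^{-|x|/s}$. Then the finite-dimensional distributions of $\Psi_N$ converge to those of the $\Lambda$-coalescent with
$$\Lambda(dp)=c\,\delta_0(dp)+p^2\eta(dp).$$
\item Assume that $\theta_N=\log(2N)$, and that $\mu(\{x\}\times[0,1])=0$ for all $x$. Let $\cS$ be a Poisson process of sweeps, with origins in $[-A,0]$ and intensity $s\,dT\,\mu(dx\times ds)$. Then the finite-dimensional distributions of $\Psi_N$ converge to those of $\Pi_A=(\Pi^{\cS}(v),0\le v\le A)$.
\end{enumerate}
\label{main}
\end{Theo}

There is no smallness assumption on $\mu$ in part 2. The condition on the locations ensures that any two mutations can recombine. Mutations at a common site compete as in the asexual model of Hermann et al.\ (2024). Part 2 also relies on additivity, and we make no claim about models with epistasis.

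\begin{Exm}
Theorem 2.2 of Durrett and Schweinsberg (2005) is the case $\theta_N=N$ of part 1. They allow recombination probabilities $r_N(x)$ such that $\ell r_N$ converges uniformly to a continuous function $r$ with $r(0)=0$. The change of coordinates $x\mapsto\mathrm{sign}(x)\,\ell r_N(x)$ reduces this to our setting, preserves weak convergence, and replaces $|x|$ by $r(x)$ in the definition of $\eta$. Their population is defined for all times, but by their Lemma 6.3 it has no segregating allele at time $-AN$ with probability tending to one. Our proof shows that, with probability tending to one, no later mutation is discarded.

When $\log N\ll\theta_N\ll N$, the atom at zero disappears. This is the regime proposed by Gillespie (2000), which Durrett and Schweinsberg discuss but do not treat.
\end{Exm}

\begin{Exm}
Consider two overlapping sweeps, with $T_1<T_2<t_1<t_2<0$ and a common advantage $s\le1/2$. Suppose they lie on opposite sides of the neutral site, at $x_1=-r_1<0$ and $x_2=r_2>0$. Put $d=r_1+r_2$ and $w=(t_1-T_2)/2$. Then $\sigma_{\{1,2\}}=t_1-w$, and
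$$f_{\{1,2\}}(u)=1-e^{-d(u-t_1+w)},\qquad t_1-w\le u<t_1 .$$
A lineage receives the label $\{1,2\}$ at time $t_1$ with probability $q=e^{-r_2(t_2-t_1)}$, and otherwise receives $\{1\}$. It leaves $\{1,2\}$ at rate $d/f_{\{1,2\}}$, so the time $V$ spent there has density $de^{-dv}/(1-e^{-dw})$ on $[0,w]$. Independently of $V$, the next label is $\{2\}$ with probability $r_1/d$, and $\{1\}$ otherwise.

Let $p_k$ be the probability of having label $\{k\}$ at time $T_k$. Then $p_2=q(r_1/d)E[e^{-r_2(2w-V)}]$, and $p_1$ is computed in the same way. The result is
$$p_1=e^{-r_1/s}\Big(1-q+q\,\frac{1-e^{-r_2w}}{1-e^{-dw}}\Big),\qquad
p_2=e^{-r_2/s}\,\frac{1-e^{-r_1w}}{1-e^{-dw}} .$$
The lineage formed at time $T_2$ has label $\emptyset$, so it cannot join the merger at time $T_1$. Each sampled lineage therefore independently joins one block with probability $p_1$, joins a different block with probability $p_2$, and otherwise remains a singleton.

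If $r_1=r_2\to0$, then $p_1$ and $p_2$ both tend to $1/2$. Either sweep alone would merge the whole sample, but together they merge a given pair only with probability $1/2$. This is an exact form of the effect reported by Chevin, Billiard, and Hospital (2008).
\end{Exm}

\section{Properties of the limiting coalescent}

In this section $\mu$ is as in part 2 of Theorem \ref{main}. We first show that the limit forgets the starting time.

\begin{Prop}
There is a process $(\Pi_\infty(v),v\ge0)$, coupled with the processes $\Pi_A$, such that for every $v$ we have $P(\Pi_A=\Pi_\infty\mbox{ on }[0,v])\to1$ as $A\to\infty$.
\end{Prop}

\begin{proof}
Extend the Poisson process of sweeps to all real origins. A sweep is active for time $1/s$, so the number active at a given time is Poisson with mean $\mu([-L,L]\times(0,1])$. By ergodicity, there are almost surely arbitrarily negative times $u$ with $\cA(u)=\emptyset$. For such a $u$, the construction on $[u,0]$ involves only the finitely many sweeps with origins in $[u,0]$. These constructions are consistent, so they define $\Pi_\infty$. It agrees with $\Pi_A$ on $[0,v]$ as soon as $[-A,-v]$ contains such a $u$.
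\end{proof}

Here $N\to\infty$ is taken before $A\to\infty$. We do not prove that the limits can be interchanged, so part 2 of Theorem \ref{main} is not a statement about a finite population in equilibrium.

The next result shows that the condition $\theta_N/\log N\to\infty$ in part 1 is sharp. At the threshold, the limit is not a coalescent with multiple collisions, nor one with simultaneous multiple collisions, even after a deterministic time change.

\begin{Prop}
Suppose $\mu([-L,L]\times[s_0,1])>0$ for some $s_0>0$. If $n\ge3$ and $A\ge2/s_0+2$, then $\Pi_A$ is not a Markov process, even a time-inhomogeneous one.
\end{Prop}

\begin{proof}
A lineage formed by a merger at time $T_k$ has label $\emptyset$. It can merge again at time $T_j$ only if $t_j<T_k$, and then $T_k-T_j>1/s_j\ge1$. So a newly formed block does not merge for one unit of time.

Let $v=2/s_0+1$ and $\pi=\{\{1,\dots,n-1\},\{n\}\}$. With positive probability there is exactly one sweep, with advantage at least $s_0$ and origin in $(-v,-v+1/2)$. Hence, with positive probability, $\Pi_A(v-1/2)$ consists of singletons and $\Pi_A(v)=\pi$.

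With positive probability there are exactly two sweeps, with advantages at least $s_0$ and origins in $(-v-1/2,-v)$ and $(-1/s_0-1,-1/s_0)$. These do not overlap. Hence, with positive probability, $\Pi_A(v)=\pi$ and $\Pi_A(v+1/2)$ has one block. The Markov property at time $v$ would then allow the block $\{1,\dots,n-1\}$ to form and merge again in less than one unit of time, which is impossible.
\end{proof}

\section{Proofs of convergence theorems}

We prove Proposition \ref{finite} in subsections 4.1 and 4.2, and deduce Theorem \ref{main} in subsection 4.3.

Until subsection 4.3, time is measured in units of $\ell$ and runs over $[-A,0]$, and genotypes are subsets of $\{1,\dots,K\}$. We omit the superscript $N$. Thus $T_k,x_k,s_k$, and quantities such as $t_k$ and $f_S$ computed from them, refer to the $N$th population. For large $N$ the critical times are bounded away from one another. The letters $C$ and $\gamma$ denote positive constants that do not depend on $N$ and may change from line to line. We write
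$$V\lesssim V'\quad\mbox{if}\quad V\le C(\log\ell)^C\,V' .$$
``With high probability'' means with probability tending to one, and $o_P(1)$ denotes a quantity tending to zero in probability.

\subsection{The frequencies of the genotypes}

Let $T_k'=T_k+\ell^{-1/2}$, and say that mutation $k$ \emph{survives} if it is present at time $T_k'$. Fix a deterministic set $\cS\subset\{k:\lim s_k>0\}$. We will study the population on the event that $\cS$ is the set of survivors. Call
$$R=R(u)=\{k\in\cS:t_k\le u\}$$
the \emph{resident} genotype. Let $X_g(u)$ be the number of chromosomes of genotype $g$, let $p_g=X_g/M$, and let $\bar W=\sum_gp_gW_g$. Define
$$G_g(u)=\prod_{k\in g}M^{s_k(u-T_k)-1},\qquad
Z(u)=\exp\Big(\ell\int_{-A}^u\bar W(v)\,dv\Big),\qquad
Y_g=\frac{Zp_g}{G_g}.$$
Initially $Y_\emptyset=1$ and all other $Y_g$ are zero. Define $H_g$ by $M^{H_g}=MG_g/G_R$. For $g\subset\cS$ we have
\begin{equation}
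H_g(u)=1-\sum_{k\in g\triangle R(u)}s_k|u-t_k| ,
\label{H}
\end{equation}
where $\triangle$ denotes symmetric difference.

Let $\zeta$ be the first time $u\le0$ at which one of the following occurs, with $\zeta=\infty$ if there is no such time.
\begin{enumerate}
\item[(i)] Some $Y_g(u)$ exceeds $\log\ell$, or $Y_{R(u)}(u)<1/\log\ell$.
\item[(ii)] A mutation falls on a chromosome that is not resident.
\item[(iii)] We have $u=T_k'$, and either $k\in\cS$ fails to survive or $k\notin\cS$ survives.
\end{enumerate}
Before $\zeta$, every genotype present is a subset of $\cS\cup\{k:T_k\le u\le T_k'\}$. Every subset $m\ne R$ of this set satisfies $G_m\le\eps G_R$, where
\begin{equation}
\eps(u)=M^{-1/2}+\sum_{k\in\cS}M^{-s_k|u-t_k|},\qquad \int_{-A}^0\eps(u)\,du\le\frac C\ell .
\label{eps}
\end{equation}
An error that is $\lesssim\eps$ therefore has an integral tending to zero, although it need not be small at the takeover times. Since $Z=\sum_gY_gG_g$, before $\zeta$ we have
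\begin{equation}
1\lesssim\frac Z{G_R}\lesssim1,\qquad \Big|\frac Z{G_R}-Y_R\Big|\lesssim\eps,\qquad 1-p_R\lesssim\eps,
\label{basic}
\end{equation}
and
\begin{equation}
X_g=\frac{G_R}{Z}\,Y_gM^{H_g}\lesssim M^{H_g}.
\label{size}
\end{equation}
As $X_g$ is an integer, (\ref{size}) shows that for large $N$, a genotype is absent at any time before $\zeta$ at which $H_g\le-\gamma$.

For a crossover point $y$, which we suppress, write $h|h'=h_y^-\cup(h')_y^+$ for the offspring of parents $h$ and $h'$.

\begin{Lemma}
Until time $\zeta$, and between mutation times, $dY_g=D_g\,du+dU_g$, where $U_g$ is a martingale,
\begin{equation}
\Big|D_g-a(W_g-W_R)\int_{-L}^L\Big(\frac{Y_{g|R}Y_{R|g}}{Y_R}-Y_g\Big)dy\Big|\lesssim\eps,
\label{drift}
\end{equation}
and $d\langle U_g\rangle/du\lesssim\ell M^{-H_g}$.
\label{semi}
\end{Lemma}

\begin{proof}
For fixed $g$ and $y$, the pairs of parents with offspring $g$ are the pairs $(g|m,m|g)$, one for each genotype $m$. So an offspring has genotype $g$ with probability $q_g=p_g+\Delta_g/\ell$, where
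$$\Delta_g=\int_{-L}^L\Big(\sum_mp_{g|m}\,p_{m|g}-p_g\Big)dy .$$
Put $\alpha_g=\sum_hp_ha(W_g-W_h)$. Because $a(z)-a(-z)=z$, the drift of $p_g$ is
$$\ell q_g\alpha_g-\ell p_g\sum_hq_ha(W_h-W_g)
=\ell p_g(W_g-\bar W)+\alpha_g\Delta_g-p_g\sum_h\Delta_ha(W_h-W_g).$$
The logarithmic derivative of $Z/G_g$ is $\ell(\bar W-W_g)$, which cancels the first term. Hence
$$D_g=\alpha_g\frac Z{G_g}\Delta_g-Y_g\sum_h\Delta_ha(W_h-W_g).$$
Since $G_{g|m}G_{m|g}=G_gG_m$, we have
\begin{equation}
\frac Z{G_g}\,p_{g|m}\,p_{m|g}=Y_{g|m}Y_{m|g}\frac{G_m}Z .
\label{key}
\end{equation}
This is zero unless every mutation in $m$ is present in the population. It is therefore $\lesssim\eps$ for $m\ne R$. For $m=R$, it differs from $Y_{g|R}Y_{R|g}/Y_R$ by $\lesssim\eps$, by (\ref{basic}). Also $|\alpha_g-a(W_g-W_R)|\le C(1-p_R)$. Since two resident parents have a resident offspring, $\sum_h|\Delta_h|\le C(1-p_R)$. These bounds give (\ref{drift}).

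The jumps of $Y_g$ have size $Z/(MG_g)\lesssim M^{-H_g}$, and they occur at rate at most $C\ell M(p_g+q_g)$. By (\ref{key}), $Z(p_g+q_g)/G_g\lesssim1$. This gives the bound on $\langle U_g\rangle$.
\end{proof}

The martingale is not negligible just after a mutation appears. There we use a branching process.

\begin{Lemma}
There are independent nonnegative random variables $\xi_1,\dots,\xi_K$, depending on $N$, with the following properties.
\begin{enumerate}
\item We have $P(\xi_k>0)-s_k\to0$. If $\lim s_k>0$, the law of $s_k\xi_k$ given $\xi_k>0$ converges to the exponential distribution with mean one.
\item With high probability, $\zeta$ is not caused by (ii), and for every $k$ with $T_k'\le\zeta$, there are exactly $\xi_ke^{s_k\sqrt\ell}$ carriers of $k$ at time $T_k'$, all of genotype $R\cup\{k\}$.
\end{enumerate}
\label{early}
\end{Lemma}

\begin{proof}
The time $T_k$ is bounded away from the takeover times. So by (\ref{basic}), $1-p_R\le M^{-\gamma}$ in a neighborhood of $T_k$, before $\zeta$. This gives the claim about (ii).

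Use the original time units, in which $[T_k,T_k']$ has length $\sqrt\ell$. Suppose there are $j$ carriers of $k$, all of genotype $R\cup\{k\}$. An offspring carries $k$ with probability $j/M$, because its allele at $x_k$ comes from a uniformly chosen parent. The other parent and a uniformly chosen chromosome are both resident with probability $1-O(M^{-\gamma})$. Thus the number of carriers increases at rate $j(1+O(M^{-\gamma}))$ and decreases at rate $j(1-s_k+O(M^{-\gamma}))$. A carrier of another genotype is created at rate $O(jM^{-\gamma})$.

We can therefore couple the carriers with a linear birth and death process $B_k$, independent of the past, with $B_k(0)=1$, birth rate $1$, and death rate $1-s_k$. We continue $B_k$ independently after $\zeta$ or after the coupling fails. The probability of a failure by time $T_k'\wedge\zeta$ is at most
$$CM^{-\gamma}\int_0^{\sqrt\ell}E[B_k(t)]\,dt\le CM^{-\gamma}e^{\sqrt\ell}\to0 .$$
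Set $\xi_k=e^{-s_k\sqrt\ell}B_k(\sqrt\ell)$. For $s_k>0$, it is standard that $E[B_k(t)]=e^{s_kt}$, that
$$P(B_k(t)>0)=\frac{s_k}{1-(1-s_k)e^{-s_kt}},$$
and that $B_k(t)$ is geometric given that it is positive. Part 1 follows, using monotonicity in $s_k$ when $\lim s_k=0$.
\end{proof}

We next rewrite the functions $f_S$ in terms of genotypes. For $g\subset\cS$, let $\tau_g=\min\{t_k:k\in\cS\setminus g\}$, with $\min\emptyset=\infty$. Then $g\supset R(u)$ exactly when $u<\tau_g$, and for these times
$$H_g(u)=1-\sum_{k\in g}s_k(t_k-u)^+,$$
which is nondecreasing. Call $g$ \emph{viable} at time $u$ if $u<\tau_g$ and $H_g(u)>0$. Equivalently, $g=R(u)\cup S$ with $S\subset\cA(u)$ and $u>\sigma_S$.

If $g$ is ever viable, it is so on an interval $(\beta_g,\tau_g)$, where $\beta_\emptyset=-\infty$. For $g\ne\emptyset$ there are two possibilities. If $\beta_g=T_k$, then $g=R(T_k)\cup\{k\}$. In this case we call $g$ a \emph{mutant} genotype and put $\beta_g'=T_k'$. Otherwise $\beta_g=\sigma_S$, where $S=g\setminus R(\beta_g)$ has at least two elements, and we call $g$ \emph{recombinant}. For genotypes that are not mutant, put $\beta_g'=\beta_g$.

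For $g=R(u)\cup S$ viable, let
$$\phi_g(u)=f_S(u)\prod_{k\in R(u)}f_{\{k\}}(t_k-),$$
and extend $\phi_g$ to the endpoints of its interval by continuity. By (F3), $\phi_g$ has no jumps at takeover times. It is positive after $\beta_g$, and by (F2),
\begin{equation}
\phi_g'=a(W_g-W_R)\int_{-L}^L\Big(\frac{\phi_{g|R}\,\phi_{R|g}}{\phi_R}-\phi_g\Big)dy .
\label{phi}
\end{equation}
By (F1), $\phi_\emptyset=1$, and $\phi_g(\beta_g)$ equals $\phi_R(\beta_g)$ for mutant $g$ and zero for recombinant $g$. Successive integration shows that these functions are Lipschitz uniformly in $N$, and converge to those of the limiting configuration. Put $\xi_g=\prod_{k\in g}\xi_k$. Since $\xi_{g|R}\,\xi_{R|g}=\xi_g\xi_R$, the functions $\xi_g\phi_g$ also solve (\ref{phi}) when $\xi_R>0$.

\begin{Lemma}
With high probability, $\zeta$ is not caused by (i). For every $g$ that is ever viable,
\begin{equation}
\sup\big\{|Y_g(u)-\xi_g\phi_g(u)|:\ \beta_g'\le u\le\tau_g,\ -A\le u\le\zeta\wedge0\big\}=o_P(1),
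\label{lln}
\end{equation}
where the supremum of the empty set is zero.
\label{forward}
\end{Lemma}

\begin{proof}
We will use a form of the inequality of Lenglart (1977). If $Y\ge0$ and $Y-\int D\,du$ is a martingale on $[v,v']$, then for $b,b'>0$,
\begin{equation}
P\Big(\sup_{[v,v']}Y>b'\Big)\le\frac b{b'}+P\Big(Y(v)+\int_v^{v'}D^+du\ge b\Big).
\label{lenglart}
\end{equation}
To see this, work on $\{Y(v)<b\}$, stop when $Y$ exceeds $b'$ or $Y(v)+\int D^+du$ reaches $b$, and apply Markov's inequality.

The takeover times cut $[-A,0]$ into intervals, which we treat in order. Let $[u_0,u_1]$ be one of them, and let $R$ be the resident genotype on $[u_0,u_1)$. All assertions below are made on the event $\{\zeta\ge u_0\}$, for times up to $u_1\wedge\zeta$. The induction hypothesis is that all $Y_g(u_0)$ are tight, and that (\ref{lln}) holds for times up to $u_0$. This is clear when $u_0=-A$.

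\mn\emph{Step 1. The resident genotype.} By hypothesis, $Y_R(u_0)=\xi_R\phi_R(u_0)+o_P(1)$. The mutations in $R$ have survived, so by Lemma \ref{early}, $\xi_R$ is bounded away from $0$ and $\infty$ in probability. For $g=R$, the integrals in (\ref{drift}) and (\ref{phi}) vanish and $H_g=1$. Also, a mutation changes $Y_R$ by $\lesssim1/M$. By (\ref{eps}) and Doob's inequality, $Y_R=\xi_R\phi_R+o_P(1)$ uniformly. In particular, $\sup Y_R$ and $\sup1/Y_R$ are tight.

\mn\emph{Step 2. Tightness for all genotypes.} We show that $\sup Y_g$ is tight by induction on $|g\triangle R|$. The sets $(g|R)\triangle R$ and $(R|g)\triangle R$ partition $g\triangle R$. If one of them is empty, the integrand in (\ref{drift}) is zero. Otherwise both are smaller than $g\triangle R$. Therefore
\begin{equation}
\int_v^{v'}D_g^+\,du\le\Gamma(v'-v)+o(1)
\label{Dplus}
\end{equation}
for a tight random variable $\Gamma$ that does not depend on $v$ or $v'$. With high probability, the only upward jump at a mutation time $T_k$ is that of $Y_{R\cup\{k\}}$, from $0$ to $Z/G_R=Y_R+o(1)$. Applying (\ref{lenglart}) between successive mutation times proves that $\sup Y_g$ is tight.

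Since $\log\ell\to\infty$, Steps 1 and 2 show that with high probability (i) does not occur in $[u_0,u_1)$, nor at $u_1$ if $u_1=0$.

\mn\emph{Step 3. Convergence.} It remains to prove (\ref{lln}) on this interval for $g\supsetneq R$ with $\beta_g<u_1$. We use induction on $|g\setminus R|$. Suppose that $v\ge\max(u_0,\beta_g')$ is a deterministic time such that
\begin{equation}
\int_v^{u_1}\ell M^{-H_g}\,du\le Ce^{-\gamma\sqrt\ell}.
\label{qv}
\end{equation}
Then Lemma \ref{semi} and Doob's inequality give $U_g-U_g(v)=o_P(1)$ uniformly after time $v$. The values of $y$ that contribute to (\ref{drift}) are those for which $g|R$ and $R|g$ are proper subsets of $g$. These genotypes became viable before $g$, so the induction applies to them. Subtracting equation (\ref{phi}) for $\xi_g\phi_g$ and using Gronwall's inequality, we get
\begin{equation}
\sup_{[v,u_1\wedge\zeta]}|Y_g-\xi_g\phi_g|\le C|Y_g(v)-\xi_g\phi_g(v)|+o_P(1),
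\label{gron}
\end{equation}
with $C$ independent of $v$. There are three cases.

If $\beta_g<u_0$, take $v=u_0$. Then $H_g\ge\gamma$ on $[v,u_1]$, so (\ref{qv}) holds. The right side of (\ref{gron}) is $o_P(1)$ by hypothesis.

If $\beta_g=T_k>u_0$, take $v=T_k'$. Here $g=R\cup\{k\}$ and $H_g(u)=s_k(u-T_k)$, which gives (\ref{qv}). By Lemma \ref{early}, (\ref{basic}), and Step 1, with high probability
$$Y_g(T_k')=\xi_k\frac{Z(T_k')}{G_R(T_k')}=\xi_g\phi_g(T_k')+o_P(1).$$

Finally, suppose $g$ is recombinant and $\beta_g>u_0$. Fix a small $\delta>0$. Since $H_g(\beta_g-\delta)\le-\gamma\delta$, (\ref{size}) gives $Y_g(\beta_g-\delta)=0$ for large $N$ if $\zeta>\beta_g-\delta$. Apply (\ref{lenglart}) and (\ref{Dplus}) with $b=\delta^{2/3}$ and $b'=\delta^{1/3}$ to get
$$\lim_{\delta\to0}\limsup_{N\to\infty}P\big(Y_g(u)>\delta^{1/3}\mbox{ for some }u\in[\beta_g,\beta_g+\delta],\ u\le\zeta\big)=0 .$$
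Also $\phi_g\le C\delta$ on $[\beta_g,\beta_g+\delta]$. Condition (\ref{qv}) holds for $v=\beta_g+\delta$. Using (\ref{gron}), and letting $N\to\infty$ and then $\delta\to0$, completes the induction.
\end{proof}

Let $\Omega_{\cS}=\{\zeta=\infty\}$. On this event $\cS$ is the set of survivors. By Lemmas \ref{early} and \ref{forward}, $\Omega_\cS$ agrees, up to an event of vanishing probability, with the event that $\xi_k>0$ exactly for $k\in\cS$. Hence
\begin{equation}
P(\Omega_{\cS})=\prod_{k\in\cS}s_k\prod_{k\notin\cS}(1-s_k)+o(1).
\label{Omega}
\end{equation}

\subsection{The ancestral lines}

Let $\cF$ be the $\sigma$-field that records the history of the genotypes. For each birth, it records the time, the crossover point if there is one, and the genotypes of the parents and of the replaced chromosome. For each mutation, it records the genotype on which the mutation fell. Note that $\Omega_\cS\in\cF$.

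The rates depend on chromosomes only through their genotypes. So we may renumber the chromosomes of each genotype uniformly at random after every event, without changing the law of the genealogy. Given $\cF$, these numberings, and the choices of the parents and the replaced chromosome within their genotypes, are independent and uniform.

It follows that, given $\cF$, the lineages and their genotypes form a Markov chain backwards in time. Consider a birth at time $u$ of genotype $g$, in which site $0$ is inherited from a parent of genotype $h$. A given lineage of genotype $g$ is the newborn with probability $1/X_g(u)$, where $X_g(u)$ is the count just after the birth. In that case it moves to genotype $h$, and it merges with any other given lineage of genotype $h$ with probability $1/X_h(u-)$. For a time interval $I$, let
$$Q_{g,h}(I)=\sum\frac1{X_g(u)},$$
where the sum is over all such births in $I$.

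Give a lineage of the limit process with label $S$ at time $u$ the genotype $R(u)\cup S$. By (L3), this genotype does not change at takeover times. For $g$ viable and $h\ne g$, let $\lambda_{g,h}(u)$ be the rate at which (L2) changes $g$ into $h$. It is zero unless $h$ is viable.

\begin{Lemma}
Let $I\subset[-A,0]$ be a fixed compact interval on which $g$ is viable in the limiting configuration. On $\Omega_\cS$, for $h\ne g$ we have
$$Q_{g,h}(I)=\int_I\lambda_{g,h}(u)\,du+o_P(1).$$
Moreover, outside a subset of $\Omega_\cS$ of vanishing probability, $X_g\ge M^\gamma$ on $I$ and $Q_{g,g}(I)\le\ell^2$.
\label{hazard}
\end{Lemma}

\begin{proof}
By Lemmas \ref{early} and \ref{forward}, $\inf_IY_g$ is bounded away from zero in probability on $\Omega_\cS$. We may therefore stop at $\zeta$ or at the first time in $I$ that $Y_g<1/\log\ell$. Until then $X_g\ge M^\gamma$, by (\ref{size}).

A birth counted by $Q_{g,h}$ with $h\ne g$ involves a crossover. Births with a crossover in $dy$ and parents $(g|m,m|g)$ occur at rate $M\alpha_g\,p_{g|m}\,p_{m|g}\,dy$. Give each of them weight $1/X_g(u)$. By (\ref{key}), the weighted count has a compensator whose density with respect to $du\,dy$ is
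$$\big(1+O(M^{-\gamma})\big)\,\alpha_g\,\frac{Y_{g|m}Y_{m|g}}{Y_g}\,\frac{G_m}Z .$$
The associated martingale has predictable quadratic variation $\lesssim M^{-\gamma}$, so it is negligible. The terms with $m\ne R$ are $\lesssim\eps$, so they are negligible by (\ref{eps}). Up to negligible errors, the term with $m=R$ equals
$$a(W_g-W_R)\frac{Y_{g|R}Y_{R|g}}{Y_RY_g}.$$
Substitute (\ref{lln}). The factors $\xi_k$ cancel, and what remains is the rate (\ref{rate}) with $S=g\setminus R$, up to a uniform error $o_P(1)$. Site $0$ comes from the parent $g|R=R\cup S_y^-$ if $y>0$, and from $R|g=R\cup S_y^+$ if $y<0$, as in (L2). This proves the first claim.

Births of genotype $g$ without a crossover occur at rate at most $C\ell X_g$. So the compensator of $Q_{g,g}(I)$ is $\lesssim\ell$, and Markov's inequality gives the last claim.
\end{proof}

The next lemma covers the period just after a mutation, when $X_g$ is small.

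\begin{Lemma}
Let $k\in\cS$ and $g=R(T_k)\cup\{k\}$. There is a constant $C$ such that, for small $\delta>0$ and large $N$,
$$E\Big[\sum_{h\ne g}Q_{g,h}\big((T_k,T_k+\delta]\big);\,\Omega_\cS\Big]\le C\delta .$$
\label{founder}
\end{Lemma}

\begin{proof}
If $g'\subset\cS$ contains $k$ and $g'\ne g$, then $g'\triangle R$ contains both $k$ and some $j\ne k$. By (\ref{H}), $H_{g'}(u)\le s_k\delta-s_j|u-t_j|\le-\gamma$ on this interval when $\delta$ is small. By (\ref{size}), until $\zeta$ all carriers of $k$ have genotype $g$. A birth counted in the sum requires a crossover and a parent carrying $k$, so such births occur at rate at most $CX_g(u-)$. At each of them $X_g(u)\ge X_g(u-)$. So the compensator of the sum, stopped at $\zeta$, is at most $C\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
The events $\Omega_\cS$ are disjoint, and by (\ref{Omega}) their probabilities converge to the law of the random set in the proposition. So it suffices to fix $\cS$ and work on $\Omega_\cS$.

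Choose $\delta$ so small that the closed $\delta$-neighborhoods of the limiting critical times are disjoint, and avoid $0$, $-A$, and the $-v_i$. By (\ref{basic}), with high probability all sampled chromosomes are resident, in agreement with (L1). We follow the chain backwards given $\cF$, alternating between the neighborhoods and the gaps that separate them.

On a gap, the set of viable genotypes does not change. Kill the chain if two lineages merge, or if a lineage moves to a genotype that is not viable. By Lemma \ref{hazard}, a merger within a viable genotype has conditional probability at most $C\ell^2M^{-\gamma}$, with high probability. A move to a genotype that is not viable has conditional probability $o_P(1)$.

To identify the other transitions, cut the gap, or any fixed part of it, into $J$ equal intervals $I$. Let $Q(I)$ be the sum of $Q_{g,h}(I)$ over viable $g$ and $h\ne g$. The probability of two or more changes of genotype in $I$ is $O(Q(I)^2)$. Up to the killing probability, the probability that the only change is a move of a specified lineage from $g$ to $h$ is $Q_{g,h}(I)+O(Q(I)^2)$. The same expansions hold for the limit process, with $\int_I\lambda_{g,h}$ in place of $Q_{g,h}(I)$. By Lemma \ref{hazard}, $Q(I)\le C_\delta/J+o_P(1)$, and the two transition matrices over the whole interval differ by at most $C_\delta/J+o_P(1)$. Letting $N\to\infty$ and then $J\to\infty$ shows that the transition probabilities converge.

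Now consider the neighborhood of a critical time $u_*<0$, and suppose all lineages have viable genotypes at time $u_*+\delta$. If $g$ is viable at $u_*$, the rates $\lambda_{g,h}$ are bounded near $u_*$. By Lemma \ref{hazard}, lineages with such genotypes neither move nor merge with one another, except with probability $C\delta+o_P(1)$, where $C$ does not depend on $\delta$. The only other genotype that can be viable at time $u_*+\delta$ is one with $\beta_g=u_*$.

If this $g$ is recombinant, a lineage of the limit process almost surely leaves $g$ before reaching time $\beta_g$, as shown in subsection 2.2. The limiting probability that $g$ is occupied at time $u_*+\delta$ therefore tends to zero with $\delta$.

If $g=R\cup\{k\}$ is mutant, then by Lemma \ref{founder}, except with probability $C\delta$, all lineages of genotype $g$ keep this genotype back to time $T_k$. Since $X_g(T_k)=1$, they have all merged by then. The mutation then returns the merged lineage to the resident genotype, without merging it with any other lineage. For the rest of the neighborhood, the bound for genotypes viable at $u_*$ applies. This is rule (L4).

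In the limit process, the probability that (L2) changes a label inside one of the neighborhoods tends to zero with $\delta$. There are finitely many gaps and neighborhoods, so letting $N\to\infty$ and then $\delta\to0$ proves part 1.

For part 2, the mutation is lost on $\Omega_\emptyset$. On $\Omega_{\{1\}}$ we have $H_\emptyset(0)=2+s_1T_1\le-\gamma$, so $X_\emptyset(0)=0$ by (\ref{size}).
\end{proof}

\subsection{Recurrent mutations}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $v_1,\dots,v_j\in(0,A]$. After their times are divided by $\theta_N$, the mutations form a Poisson process on $[-A,0]\times[-L,L]\times[0,1]$ whose intensity converges weakly to the finite measure $dT\,\mu(dx\times ds)$. By Skorohod's representation theorem, we may assume that almost surely the number of points is eventually equal to some $K$, and that the points converge to the points $(T_k,x_k,s_k)$ of the limiting Poisson process. We condition on these Poisson processes. By bounded convergence, it is enough to identify the conditional limit.

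For part 2, the assumption on $\mu$ makes the $x_k$ almost surely distinct. Given $K$ and the pairs $(x_k,s_k)$, listed in random order, the $T_k$ are independent and uniform. We have
$$t_k=T_k+\frac1{s_k},\qquad \sigma_S=\frac{\sum_{k\in S}s_kT_k+|S|-1}{\sum_{k\in S}s_k}.$$
So the critical times are nonconstant affine functions of $(T_1,\dots,T_K)$, no two of which are identical. Almost surely they are distinct, and differ from $0$ and the $-v_i$. Proposition \ref{finite} now applies. Retaining each point with probability $s_k$ gives a Poisson process with intensity $s\,dT\,\mu(dx\times ds)$, which proves part 2.

For part 1, choose $b_k>2/s_k$ if $s_k>0$, and let $b_k=1$ otherwise. Surround the $k$th mutation by a window that begins $\ell$ units of time before it and ends $b_k\ell$ units after it. Since $\ell=o(\theta_N)$, for large $N$ these windows are disjoint, lie in $(-A\theta_N,0)$, and contain none of the times $-v_i\theta_N$.

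Modify the model by erasing all mutations at the end of each window. By part 2 of Proposition \ref{finite}, applied to the windows in turn, with high probability each mutation is already lost or fixed when it is erased. The two models can therefore be coupled to have the same genealogy with high probability.

In the modified model, the genealogical effects of the windows and of the gaps between them are independent, by symmetry among the chromosomes. In the gaps the population follows the neutral Moran model. There each pair of lineages merges at rate $2/M=1/N$, which becomes $\theta_N/N\to c$ after rescaling. The effect of window $k$ is given by part 1 of Proposition \ref{finite} with one mutation. In the limit, nothing happens with probability $1-s_k$. With probability $s_k$, each lineage independently joins a single merger with probability $e^{-|x_k|/s_k}$.

Averaging over the Poisson points, we obtain a Markov process in which any given $i\ge2$ of $b$ blocks merge at rate
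$$c\,1_{\{i=2\}}+\int_0^1p^i(1-p)^{b-i}\,\eta(dp).$$
This is the $\Lambda$-coalescent of part 1.
\end{proof}

\bigskip
\begin{center}
{\bf{\Large References}}
\end{center}

\mn M. Baake and E. Baake (2003). An exactly solved model for mutation, recombination and selection. {\it Canad. J. Math.} {\bf 55}, 3--41.

\mn N. H. Barton (1995). Linkage and the limits to natural selection. {\it Genetics} {\bf 140}, 821--841.

\mn N. H. Barton (1998). The effect of hitch-hiking on neutral genealogies. {\it Genet. Res.} {\bf 72}, 123--133.

\mn F. Boenkost, F. Hermann, A. T\'obi\'as, and A. Wakolbinger (2026). Logarithmic scaling of selective sweep curves: from tents to houses. arXiv:2605.10617.

\mn S. Bossert and P. Pfaffelhuber (2018). The fixation probability and time for a doubly beneficial mutant. {\it Stochastic Process. Appl.} {\bf 128}. arXiv:1610.06613.

\mn R. Brink-Spalink and C. Smadi (2017). Genealogies of two linked neutral loci after a selective sweep in a large population of stochastically varying size. {\it Adv. Appl. Probab.} {\bf 49}. arXiv:1502.03837.

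\mn L.-M. Chevin, S. Billiard, and F. Hospital (2008). Hitchhiking both ways: effect of two interfering selective sweeps on linked neutral variation. {\it Genetics} {\bf 180}, 301--316.

\mn G. Coop and P. Ralph (2012). Patterns of neutral diversity under general models of selective sweeps. {\it Genetics} {\bf 192}, 205--224.

\mn C. Cuthbertson, A. Etheridge, and F. Yu (2012). Fixation probability for competing selective sweeps. {\it Electron. J. Probab.} {\bf 17}, no. 31, 1--36.

\mn R. Durrett and J. Mayberry (2011). Traveling waves of selective sweeps. {\it Ann. Appl. Probab.} {\bf 21}, 699--744.

\mn R. Durrett and J. Schweinsberg (2005). A coalescent model for the effect of advantageous mutations on the genealogy of a population. {\it Stochastic Process. Appl.} {\bf 115}, 1628--1657. Results are numbered as in arXiv:math/0411071.

\mn A. Etheridge, P. Pfaffelhuber, and A. Wakolbinger (2006). An approximate sampling formula under genetic hitchhiking. {\it Ann. Appl. Probab.} {\bf 16}, 685--729.

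\mn P. J. Gerrish and R. E. Lenski (1998). The fate of competing beneficial mutations in an asexual population. {\it Genetica} {\bf 102/103}, 127--144.

\mn J. H. Gillespie (2000). Genetic drift in an infinite population: the pseudohitchhiking model. {\it Genetics} {\bf 155}, 909--919.

\mn F. Hermann, A. Gonz\'alez Casanova, R. Soares dos Santos, A. T\'obi\'as, and A. Wakolbinger (2024). From clonal interference to Poissonian interacting trajectories. arXiv:2407.00793.

\mn W. G. Hill and A. Robertson (1966). The effect of linkage on limits to artificial selection. {\it Genet. Res.} {\bf 8}, 269--294.

\mn N. L. Kaplan, R. R. Hudson, and C. H. Langley (1989). The ``hitchhiking effect'' revisited. {\it Genetics} {\bf 123}, 887--899.

\mn Y. Kim and W. Stephan (2003). Selective sweeps in the presence of interference among partially linked loci. {\it Genetics} {\bf 164}, 389--398.

\mn J. F. C. Kingman (1982). The coalescent. {\it Stochastic Process. Appl.} {\bf 13}, 235--248.

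\mn E. Lenglart (1977). Relation de domination entre deux processus. {\it Ann. Inst. H. Poincar\'e B} {\bf 13}, 171--179.

\mn J. Maynard Smith and J. Haigh (1974). The hitch-hiking effect of a favourable gene. {\it Genet. Res.} {\bf 23}, 23--35.

\mn P. A. P. Moran (1958). Random processes in genetics. {\it Proc. Cambridge Philos. Soc.} {\bf 54}, 60--71.

\mn J. Pitman (1999). Coalescents with multiple collisions. {\it Ann. Probab.} {\bf 27}, 1870--1902.

\mn S. Sagitov (1999). The general coalescent with asynchronous mergers of ancestral lines. {\it J. Appl. Probab.} {\bf 36}, 1116--1125.

\mn J. Schweinsberg (2017). Rigorous results for a population model with selection II: genealogy of the population. {\it Electron. J. Probab.} {\bf 22}, no. 38, 1--54.

\mn J. Schweinsberg and R. Durrett (2005). Random partitions approximating the coalescence of lineages during a selective sweep. {\it Ann. Appl. Probab.} {\bf 15}, 1591--1651.

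\mn C. J. Thompson and J. L. McBride (1974). On Eigen's theory of the self-organization of matter and the evolution of biological macromolecules. {\it Math. Biosci.} {\bf 21}, 127--142.

\mn N. Udomchatpitak and J. Schweinsberg (2025). The accumulation of beneficial mutations and convergence to a Poisson process. {\it Stochastic Process. Appl.}

\end{document}
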